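\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Sph}{\mathbb{S}}
\DeclareMathOperator{\GR}{GR}
\DeclareMathOperator{\ch}{char}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title{Lehmer's Question, Lens Spaces and Pairs of Pants}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Silver and Williams showed that Lehmer's question can be restated in terms of
fibered hyperbolic knots in the lens spaces $L(n,1)$, and hence in terms of
Lefschetz numbers of pseudo-Anosov homeomorphisms. We give a short proof that
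needs neither Kanenobu's realization theorem nor Smyth's theorem. The fiber is
a chain of annuli and pairs of pants, and the monodromy is an explicit product
of Dehn twists.
\end{abstract}

\section{Introduction}\label{intro}

A nonzero complex polynomial $f(t)=c\prod_j(t-\lambda_j)$ has {\it Mahler
measure}
\[
M(f)=|c|\prod_j\max(1,|\lambda_j|).
\]
In 1933 Lehmer \cite{Leh} asked whether every interval $(1,1+\epsilon)$,
$\epsilon>0$, contains the measure of an integral polynomial. The smallest
value above $1$ that is known remains $1.17628\ldots$, the measure of his
example $L(t)=t^{10}+t^9-t^7-t^6-t^5-t^4-t^3+t+1$. Recent computations are
reported in \cite{CGL}.

Silver and Williams proved that the answer does not change if one admits only
Alexander polynomials of fibered hyperbolic knots in lens spaces $L(n,1)$
\cite[Theorem 3.3]{SW}. They pass to reciprocal polynomials by a theorem of
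Smyth \cite{Sm}, and quote a theorem of Kanenobu \cite{Kan} to realize such a
polynomial by a fibered link with an unknotted component. They then identify
the result of a surgery on that component, and obtain hyperbolicity from a
criterion of Casson and Bleiler \cite[Lemma 5.1]{CB}. Stoimenow \cite{Sto}
later realized the same polynomials by fibered hyperbolic $2$-component links
in $\Sph^3$, using Gabai's results on fibering and those of Oertel and Wu on
hyperbolicity.

We construct the knot directly in the lens space. Its fiber is a plumbing of
small pieces, one for each coefficient of the polynomial in the variable
$2-t-t^{-1}$. The piece for the constant term gives $L(n,1)$, all the others
give $\Sph^3$, and the Alexander polynomial comes from a telescoping sum.
Choosing a polynomial of least degree then forces hyperbolicity. Beyond
textbook facts, we quote only the plumbing theorem for fiber surfaces and
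Thurston's two theorems on surface homeomorphisms, on which \cite{SW} also
depends.

Several of the ideas have been used before. Controlling an Alexander polynomial
with one twisting parameter per coefficient goes back to Seifert \cite{Se}, and
for fibered knots and links to \cite{Bu,Kan,Mo}; see also \cite{Sto}. Our chain
was suggested by Seifert matrices of that kind. Closest to our monodromy is a
construction of Margalit and Spallone \cite{MS}, who realize the same
polynomials by twists about the boundaries of pairs of pants, alternating with
handle switches. They do not identify the resulting $3$-manifold. We have no
handle switches, and this allows us to recognize the manifold piece by piece.

Section \ref{sec2} computes the growth rates of a power sum. It is used only in
Section \ref{sec4}, which treats Lefschetz numbers. The main result is Theorem
\ref{main} of Section \ref{sec3}. The separate results of \cite{SW} on periodic
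points, free group endomorphisms and braids are not considered here.

\section{Growth rates of power sums}\label{sec2}

The {\it growth rates} of a complex sequence ${\bf s}=\{s_m\}_{m\ge1}$, as
defined in \cite{SW}, are $\GR^{(0)}({\bf s})=1$ and
\[
\GR^{(k)}({\bf s})=\limsup_{m\to\infty}
\bigl|\det(s_{m+i+j})_{0\le i,j<k}\bigr|^{1/m},\qquad k\ge1 .
\]
We need only an elementary case of Hadamard's theorem \cite{Ha} on these
determinants, and we include its classical proof.

\begin{proposition}\label{hankel}
Let $s_m=\sum_{j=1}^d w_j\lambda_j^m$, where the $\lambda_j$ are distinct and
all $w_j,\lambda_j$ are nonzero. Then
$\max_k\GR^{(k)}({\bf s})=\prod_j\max(1,|\lambda_j|)$.
\end{proposition}

\begin{proof}
Call the product $\mu$. The $k\times k$ matrix above is
$V\,{\rm diag}(w_j\lambda_j^m)\,V^T$, where
$V=(\lambda_j^i)_{0\le i<k,\,1\le j\le d}$. By the Cauchy--Binet formula its
determinant is
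\[
\sum_{|J|=k}(\det V_J)^2\prod_{j\in J}w_j\lambda_j^m ,
\]
where the $\det V_J$ are nonzero Vandermonde determinants. Since
$\prod_{j\in J}|\lambda_j|\le\mu$ for all $J$, no growth rate exceeds $\mu$.
The set $J_0=\{j:|\lambda_j|>1\}$ attains this bound, and no other set of the
same size does. Hence $\GR^{(k)}({\bf s})=\mu$ for $k=|J_0|$.
\end{proof}

\section{Fibered knots}\label{sec3}

Surfaces will be compact, connected and oriented, and their homeomorphisms will
preserve orientation. For $h:S\to S$ we write $\ch(h_*)$ for the characteristic
polynomial $\det(tI-h_*)$ on $H_1(S)$.

Suppose that $\partial S$ is nonempty and fixed pointwise by $h$. Fill the
boundary of the mapping torus with solid tori so that the circles
$\{x\}\times\Sph^1$, $x\in\partial S$, bound disks. This produces a closed
$3$-manifold $Y(S,h)$, in which the cores of the solid tori form a {\it fibered
link} with fiber $S$ and monodromy $h$. If the link is a knot $k$ in a lens
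space, its Alexander polynomial $\Delta(k)$ is $\ch(h_*)$, up to a factor
$\pm t^i$. We count $\Sph^3=L(1,1)$ as a lens space.

A simple closed curve in $S$ is {\it essential} if it neither bounds a disk nor
is parallel to the boundary. A homeomorphism is {\it reducible} if, after
isotopy, it permutes a nonempty finite family of disjoint essential curves, and
{\it periodic} if a positive power is isotopic to the identity. Isotopies may
move the boundary. Thurston proved that if $\chi(S)<0$ and $h$ is neither
periodic nor reducible, then $h$ is isotopic to a pseudo-Anosov homeomorphism
\cite{Th88}, and the interior of its mapping torus has a complete hyperbolic
metric of finite volume \cite{Th98,Ot}.

A monic integral polynomial $f$ of even degree $2g$ is {\it symplectic} if
$t^{2g}f(t^{-1})=f(t)$. For a closed surface, $\ch(h_*)$ is symplectic because
$h_*$ preserves the intersection form. If $f$ is symplectic, then $t^{-g}f(t)$
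is a monic integral polynomial in $t+t^{-1}$. Therefore
\begin{equation}\label{expand}
f(t)=(-t)^g\,(y^g+p_{g-1}y^{g-1}+\cdots+p_0),\qquad y=(t-1)(t^{-1}-1),
\end{equation}
for some integers $p_i$, with $|p_0|=|f(1)|$.

Call a symplectic polynomial $f$ {\it minimal} if $M(f)>1$ and no symplectic
polynomial $q$ of lower degree satisfies $1<M(q)\le M(f)$. The next lemma is
the argument of Casson and Bleiler, with minimality in place of irreducibility.
That only symplectic factors matter in their argument was observed by Bestvina
(see \cite{MS}).

\begin{lemma}\label{minimal}
Let $f$ be minimal. Then $f$ vanishes at no root of unity. If $S$ has at most
one boundary component and $h:S\to S$ satisfies $\ch(h_*)=f$, then $h$ is
neither periodic nor reducible.
\end{lemma}

\begin{proof}
Suppose that $f$ vanishes at a root of unity $\zeta$. Then $f$ has a
nonconstant symplectic factor of measure $1$. This is the cyclotomic polynomial
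of $\zeta$ if $\zeta\ne\pm1$, and otherwise it is $(t-\zeta)^2$, by
\eqref{expand}. Dividing by this factor contradicts minimality.

Thus no positive power of $h_*$ fixes a nonzero class. So $h$ is not periodic,
and if it permutes a nonempty family of disjoint essential curves, each of them
separates $S$. In that case cut along the curves and cap all boundary circles
with disks. The resulting closed surfaces $S_j$ have smaller genus than $S$,
since each curve has positive genus on both sides. Moreover,
$H_1(S)=\bigoplus_jH_1(S_j)$, and $h_*$ permutes the summands. A cycle of $r$
summands contributes a factor $q(t^r)$ to $f$, where $q$ is the characteristic
polynomial of $h_*^r$ on one of them. Each such $q$ is symplectic and has lower
degree than $f$. As $M(q(t^r))=M(q)\ge1$ and these measures have product
$M(f)>1$, one of them satisfies $1<M(q)\le M(f)$. This again contradicts
minimality.
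\end{proof}

We turn to the construction of knots. A surface $S=S'\cup S''$ is a {\it
plumbing} of $S'$ and $S''$ if $S'\cap S''$ is a square $[-1,1]^2$ that is a
regular neighborhood of the proper arc $[-1,1]\times\{0\}$ in $S'$, and of the
proper arc $\{0\}\times[-1,1]$ in $S''$. Let $h'$ and $h''$ be homeomorphisms
of $S'$ and $S''$ that fix their boundaries pointwise, extended to $S$ by the
identity. The plumbing theorem of Stallings \cite{Sta} and Gabai \cite{Ga}, in
the form given in \cite[Theorem 2.17]{Et}, says that
\begin{equation}\label{plumb}
Y(S,h'h'')\cong Y(S',h')\,\#\,Y(S'',h'').
\end{equation}

Let $T_c$ be the Dehn twist about a curve $c$, with the handedness for which it
acts on homology by $x\mapsto x+\langle x,c\rangle c$. Here
$\langle\ ,\ \rangle$ is the intersection form. Our pieces are of two
well-known kinds; for the second, compare \cite[Section 3.1]{Ro}.

\begin{lemma}\label{pieces}
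{\rm(1)} If $A$ is an annulus with core $a$, then $Y(A,T_a^p)\cong L(|p|,1)$
for every integer $p\ne0$.

{\rm(2)} If $P$ is a pair of pants and $a,b,c$ are parallel to its three
boundary components, then $Y(P,T_a^pT_b^{-1}T_c)\cong\Sph^3$ for every integer
$p$.
\end{lemma}

\begin{proof}
(1) The manifold is a union of two solid tori with common longitude $a$, whose
meridians differ by $\pm pa$.

(2) For $p=0$ the fiber is a boundary connected sum of two Hopf bands of
opposite sign in $\Sph^3$. The curve $a$ is the connected sum of their cores,
so it is unknotted and the fiber gives it framing $1-1=0$. Composing the
monodromy with $T_a^p$ amounts to $\pm1/p$ surgery on this unknot (a Stallings
twist \cite{Sta}), which returns $\Sph^3$.
\end{proof}

\begin{proposition}\label{realize}
Every symplectic polynomial $f$ of degree $2g>0$ with $f(1)\ne0$ is the
Alexander polynomial of a fibered knot of genus $g$ in $L(|f(1)|,1)$.
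\end{proposition}

\begin{proof}
For $i=1,\ldots,g$, plumb two annuli so that their cores $a_{i-1}$ and $b_i$
cross once. This gives $g$ one-holed tori. For $0<i<g$, join the annulus about
$b_i$ to the annulus about $a_i$ by a strip attached away from the plumbing
squares. The result is a surface $S$ of genus $g$ with connected boundary.

The $i$th strip and the two annuli that it joins form a pair of pants $P_i$.
Two of its boundary components are parallel to $a_i$ and $b_i$; let $c_i$ be a
curve parallel to the third. Let $P_0$ and $P_g$ be the annuli about $a_0$ and
$b_g$. Then $S$ is obtained by plumbing $P_0,\ldots,P_g$ in a row, with a
crossing at each sign $\times$ below:
\[
\underbrace{a_0}_{P_0}\times\underbrace{b_1\quad a_1}_{P_1}\times
\underbrace{b_2\quad a_2}_{P_2}\times\cdots\times
\underbrace{b_{g-1}\quad a_{g-1}}_{P_{g-1}}\times\underbrace{b_g}_{P_g}.
\]
With $p_i$ as in \eqref{expand}, put $h=h_0h_1\cdots h_g$, where $h_g$ acts
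first and
\begin{equation}\label{monodromy}
h_0=T_{a_0}^{p_0},\qquad
h_i=T_{a_i}^{p_i-1}T_{b_i}^{-1}T_{c_i}\quad(0<i<g),\qquad
h_g=T_{b_g}^{-1}.
\end{equation}
By \eqref{plumb} and Lemma \ref{pieces},
\[
Y(S,h)\cong L(|p_0|,1)\,\#\,\Sph^3\,\#\cdots\#\,\Sph^3\cong L(|f(1)|,1).
\]

It remains to show that $\ch(h_*)=f$. The curves $a_0,b_1,a_1,\ldots,b_g$ form
a basis of $H_1(S)$. Orient them one after another so that
$\langle a_{i-1},b_i\rangle=1$ and $c_i=\pm(a_i+b_i)$, and set $b_0=0$. Then
\[
h_i(x)=x+\langle x,b_i\rangle a_i+\langle x,a_i\rangle(b_i+p_ia_i)
\quad(0\le i<g),\qquad h_g(x)=x-\langle x,b_g\rangle b_g .
\]
Thus only $h_{i+1}$ can move the class $a_i$, and only $h_{i-1}$ can move the
class $b_i$. Also,
\begin{align*}
h_i(a_{i-1})&=a_{i-1}+a_i &&(0<i<g),\\
h_g(a_{g-1}+b_g)&=a_{g-1},\\
h_i(b_i+b_{i+1})&=b_{i+1}-p_ia_i &&(0\le i<g).
\end{align*}
In each line, the factors of $h$ with larger index fix the argument, and those
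with smaller index fix the value. So each line remains true with $h$ in place
of the factor shown.

Make $H_1(S)$ a $\Z[t^{\pm1}]$-module by letting $t$ act as $h_*$. Write
$u=t-1$ and $v=t^{-1}-1$, so that $y=uv$. The three lines give
\begin{equation}\label{relations}
a_i=u^ia_0,\qquad tb_g=-u^ga_0,\qquad p_ia_i=t(vb_{i+1}-b_i)
\qquad(0\le i<g).
\end{equation}
The submodule generated by $a_0$ therefore contains every $a_i$, then $b_g$,
and then $b_{g-1},\ldots,b_1$ in turn. It is all of $H_1(S)$. Multiplying the
last relation by $v^i$ and summing, we find
\[
\sum_{i=0}^{g-1}p_iy^ia_0
=t\sum_{i=0}^{g-1}(v^{i+1}b_{i+1}-v^ib_i)=tv^gb_g=-y^ga_0 ,
\]
that is, $f(t)a_0=0$. Since $a_0$ is a cyclic vector for $h_*$, it follows that
$\ch(h_*)$ divides $f$. Both are monic of degree $2g$, so they are equal.
\end{proof}

\begin{example}
The polynomial $t^4+t^3-t^2+t+1=t^2(y^2-5y+3)$ is realized in $L(3,1)$ by the
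monodromy $T_{a_0}^3T_{a_1}^{-6}T_{b_1}^{-1}T_{c_1}T_{b_2}^{-1}$. For $L(-t)$,
where $L$ is Lehmer's polynomial, we have $(p_0,\ldots,p_4)=(-1,12,-31,27,-9)$,
and the knot lies in $\Sph^3$.
\end{example}

\begin{theorem}[Silver and Williams]\label{main}
Lehmer's question has an affirmative answer if and only if, for every
$\epsilon>0$, some lens space $L(n,1)$ with $n>0$ contains a fibered hyperbolic
knot $k$ satisfying $1<M(\Delta(k))<1+\epsilon$.
\end{theorem}

\begin{proof}
The condition is sufficient because Alexander polynomials are integral.

Conversely, suppose that the answer is affirmative, and let $0<\epsilon<1$.
Choose $q\in\Z[t]$ with $q(0)\ne0$ and $1<M(q)^2<1+\epsilon$. The usual
symmetrization $t^{\deg q}q(t)q(t^{-1})$ has measure $M(q)^2<2$. Its leading
coefficient is therefore $\pm1$, and so it is symplectic up to sign.

Among the symplectic polynomials with measure in $(1,1+\epsilon)$, take one of
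least degree and call it $f$. It is minimal, so $n=|f(1)|$ is positive by Lemma
\ref{minimal}. Proposition \ref{realize} gives a fibered knot $k\subset L(n,1)$
with Alexander polynomial $f$. By Lemma \ref{minimal} and Thurston's theorems,
its monodromy is isotopic to a pseudo-Anosov homeomorphism and $k$ is
hyperbolic.
\end{proof}

\begin{remark}
(1) The argument of \cite{SW} yields a hyperbolic knot for every symplectic $f$
that is irreducible, is not cyclotomic, and is not a polynomial in $t^r$ for
any $r>1$. Ours does too. Such an $f$ vanishes at no root of unity and is not a
product of factors $q(t^r)$ with $\deg q<\deg f$, so the second paragraph of
the proof of Lemma \ref{minimal} applies to it.

(2) The construction also gives the links for which \cite{SW} appeals to
\cite{Kan}, in the following sense. Enlarge $P_0$ to a pair of pants by
attaching a strip and an annulus with core $b_0$, and define $h_0$ by the
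middle formula of \eqref{monodromy}. Every piece now gives $\Sph^3$. The class
$b_0$ is fixed, and modulo $b_0$ the action on homology is unchanged. We obtain
a fibered $2$-component link in $\Sph^3$ with $\ch(h_*)=(t-1)f(t)$. We do not
claim that it is hyperbolic; for hyperbolic links see \cite{Sto}.
\end{remark}

\section{Lefschetz numbers}\label{sec4}

For a homeomorphism $h:S\to S$, let ${\bf L}=\{L_m\}_{m\ge1}$ be the sequence
of Lefschetz numbers of the iterates $h^m$. It depends only on the isotopy
class of $h$, since
\[
L_m=\delta-\tr\bigl(h_*^m:H_1(S)\to H_1(S)\bigr),
\]
where $\delta=2$ if $S$ is closed and $\delta=1$ otherwise.

\begin{proposition}\label{lefschetz}
Let $f_0\in\Z[t]$ be the product of the distinct monic irreducible factors of
$\ch(h_*)$. Then $\max_k\GR^{(k)}({\bf L})=M(f_0)$.
\end{proposition}

\begin{proof}
After equal terms are collected, $L_m$ has the form required by Proposition
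\ref{hankel}. Each root $\lambda\ne1$ of $f_0$ occurs, with coefficient equal
to minus its multiplicity as an eigenvalue of $h_*$. The only other possible
term is a constant, which does not affect the product.
\end{proof}

This yields the dynamical form of Theorem \ref{main}, which is
\cite[Corollary 4.2]{SW}.

\begin{corollary}
Lehmer's question has an affirmative answer if and only if, for every
$\epsilon>0$, some pseudo-Anosov homeomorphism satisfies
\[
1<\max_k\GR^{(k)}({\bf L})<1+\epsilon .
\]
The same is true if one admits only monodromies of fibered hyperbolic knots in
lens spaces $L(n,1)$, $n>0$, or only homeomorphisms of closed surfaces.
\end{corollary}

\begin{proof}
By Proposition \ref{lefschetz} the maximum is always the measure of an integral
polynomial, so the condition is sufficient.

Conversely, let $0<\epsilon<1$, and take the minimal polynomial $f$ and the
monodromy $h$ from the proof of Theorem \ref{main}. Since $f_0$ divides $f$ and
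has the same roots, $1<M(f_0)\le M(f)<1+\epsilon$. Thus the pseudo-Anosov
homeomorphism isotopic to $h$ has the required growth rates.

For a closed surface, cap the fiber with a disk and extend $h$ by the identity.
This does not change $\ch(h_*)$. The genus is at least $2$, because a
symplectic quadratic has measure $1$ or at least $(3+\sqrt5)/2$. By Lemma
\ref{minimal}, the extension is isotopic to a pseudo-Anosov homeomorphism, and
Proposition \ref{lefschetz} applies as before.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Bu} G. Burde, Alexanderpolynome Neuwirthscher Knoten, {\it Topology}
{\bf 5} (1966), 321--330.

\bibitem{CB} A. J. Casson and S. A. Bleiler, {\it Automorphisms of Surfaces
after Nielsen and Thurston}, London Math. Soc. Student Texts 9, Cambridge
University Press, 1988.

\bibitem{CGL} Y. Chervonyi, S. Gukov and T. Luong, Breaking the high-degree
barrier in Lehmer's problem with a human-AI discovery loop, arXiv:2610.30277.

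\bibitem{Et} J. B. Etnyre, Lectures on open book decompositions and contact
structures, {\it Clay Math. Proc.} {\bf 5} (2006), 103--141;
arXiv:math/0409402.

\bibitem{Ga} D. Gabai, The Murasugi sum is a natural geometric operation, in
{\it Low-Dimensional Topology}, Contemp. Math. 20, Amer. Math. Soc., 1983.

\bibitem{Ha} J. Hadamard, Essai sur l'\'etude des fonctions donn\'ees par leur
d\'eveloppement de Taylor, {\it J. Math. Pures Appl.} (4) {\bf 8} (1892),
101--186.

\bibitem{Kan} T. Kanenobu, Module d'Alexander des n\oe uds fibr\'es et
polyn\^ome de Hosokawa des lacements fibr\'es, {\it Math. Sem. Notes Kobe
Univ.} {\bf 9} (1981), 75--84.

\bibitem{Leh} D. H. Lehmer, Factorization of certain cyclotomic functions,
{\it Ann. of Math.} {\bf 34} (1933), 461--479.

\bibitem{MS} D. Margalit and S. Spallone, A homological recipe for
pseudo-Anosovs, {\it Math. Res. Lett.} {\bf 14} (2007), 853--863;
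arXiv:math/0609412.

\bibitem{Mo} H. R. Morton, Fibred knots with a given Alexander polynomial, in
{\it N\oe uds, tresses et singularit\'es}, Monogr. Enseign. Math. 31, Geneva,
1983.

\bibitem{Ot} J.-P. Otal, Le th\'eor\`eme d'hyperbolisation pour les
vari\'et\'es fibr\'ees de dimension 3, {\it Ast\'erisque} {\bf 235} (1996).

\bibitem{Ro} C. Rogers, The genus zero, 3-component fibered links in $S^3$,
arXiv:2006.01341.

\bibitem{Se} H. Seifert, \"Uber das Geschlecht von Knoten, {\it Math. Ann.}
{\bf 110} (1935), 571--592.

\bibitem{SW} D. S. Silver and S. G. Williams, Lehmer's question, knots and
surface dynamics, {\it Math. Proc. Cambridge Philos. Soc.} {\bf 143} (2007),
649--661; arXiv:math/0509068.

\bibitem{Sm} C. J. Smyth, On the product of the conjugates outside the unit
circle of an algebraic integer, {\it Bull. London Math. Soc.} {\bf 3} (1971),
169--175.

\bibitem{Sta} J. R. Stallings, Constructions of fibred knots and links,
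{\it Proc. Sympos. Pure Math.} {\bf 32}, Part 2 (1978), 55--60.

\bibitem{Sto} A. Stoimenow, Alexander polynomials and hyperbolic volume of
arborescent links, arXiv:0712.0866.

\bibitem{Th88} W. P. Thurston, On the geometry and dynamics of diffeomorphisms
of surfaces, {\it Bull. Amer. Math. Soc.} {\bf 19} (1988), 417--431.

\bibitem{Th98} W. P. Thurston, Hyperbolic structures on 3-manifolds, II:
Surface groups and 3-manifolds which fiber over the circle,
arXiv:math/9801045.

\end{thebibliography}

\end{document}
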